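\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mydef}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator*{\Glim}{\Gamma\text{-}\lim}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\epsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\wto}{\rightharpoonup}

\begin{document}
\title{The Ginzburg-Landau Functional on Sparse Point Clouds:\\ Optimal Scaling and the Bounded Degree Limit}
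\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Ginzburg-Landau functional of Thorpe and Theil on $n$ random points in $\R^d$ with interaction length $\eps_n$.
For $d\geq2$ we prove that it $\Gamma$-converges almost surely to the known anisotropic perimeter if and only if $n\eps_n^d\to\infty$, and that compactness holds under the same condition.
For $d=1$ the sharp condition is $n\eps_n/\log n\to\infty$.
The interaction potential need not be continuous, monotone, compactly supported or positive near the origin.
When $n\eps_n^d$ has a finite, supercritical limit we obtain a perimeter with a strictly smaller surface tension, given by a maximal flow problem on a Poisson process.
For weighted Euclidean potentials this surface tension is continuous in the intensity, and is positive exactly above the percolation threshold.
\end{abstract}

\section{Introduction}

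\subsection{Finite Dimensional Modeling}

A graph based classifier is only affordable on a large data set if each point has few neighbours.
The consistency theory for these classifiers, however, mostly concerns graphs whose degree grows faster than the logarithm of the number of points.
This paper treats the remaining range for the Ginzburg-Landau functional studied by Thorpe and Theil~\cite{TT}.

Let $\xi_1,\xi_2,\dots$ be independent points with density $\rho$ on $X\subset\R^d$, and let $\Psi_n=\{\xi_i\}_{i=1}^n$.
Given an interaction potential $\eta$ and a length $\eps_n$, the edge weights are $W_{ij}=\eta_{\eps_n}(\xi_i-\xi_j)$, where $\eta_\eps=\eps^{-d}\eta(\cdot/\eps)$.
For $\mu:\Psi_n\to\R$ and a double well potential $V$ put
\begin{equation}\label{eq:En}
\cE_n(\mu)=\frac{1}{\eps_nn}\sum_{i=1}^nV(\mu(\xi_i))+GTV_n(\mu),\qquad
GTV_n(\mu)=\frac1{\eps_nn^2}\sum_{i,j=1}^nW_{ij}|\mu(\xi_i)-\mu(\xi_j)|.
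\end{equation}
The number of points within distance $\eps_n$ of a typical vertex is of order
\[ \lambda_n=n\eps_n^d. \]

The main theorem of~\cite{TT} gives compactness, and $\Gamma$-convergence of $\cE_n$ to a weighted anisotropic perimeter.
It assumes that $\eta$ is compactly supported, is positive at the origin and has a continuity property.
It also assumes $\lambda_n\gg\log n$ for $d\geq3$, and more for $d\leq2$.
We consider three questions.
\begin{enumerate}
\item[(Q1)] How small can $\eps_n$ be without changing the limit?
\item[(Q2)] What is the limit when $\lambda_n$ stays bounded?
\item[(Q3)] Which assumptions on $\eta$ can be dropped?
\end{enumerate}

\subsection{Example: Dependence of the Limit on the Degree}

Let $d\geq2$, $X=(0,1)^d$, $\rho\equiv1$ and $\lambda_n\to\lambda$.
First take $\eta$ to be the indicator of the unit ball, and let $t_c$ be the critical intensity for continuum percolation with connection distance one.
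Our results show that the $\Gamma$-limit on $\{0,1\}$-valued functions is a multiple of the perimeter for every $\lambda\in[0,\infty]$.
The multiple is zero for $\lambda\leq t_c$ and positive for $\lambda>t_c$.
It is continuous and non-decreasing in $\lambda$, and it reaches the value found in~\cite{TT} only at $\lambda=\infty$.
For Gaussian $\eta$ the multiple is positive, and compactness holds, for every $\lambda>0$.

\subsection{The Limiting Model}

The surface tension in~\cite{TT} is
\[ \sigma_\infty(\nu)=\int_{\R^d}\eta(z)|z\cdot\nu|\dd z. \]
When the degree is bounded an interface can lower its energy by passing through gaps in the data.
To quantify this, let $\Pi$ be a Poisson process on $\R^d$ of intensity $t\in(0,\infty)$, and write $\Pi^0=\Pi\cup\{0\}$ and $\Pi^{0,z}=\Pi\cup\{0,z\}$.
A \emph{corrector} is a bounded measurable function $\chi$ on the locally finite subsets of $\R^d$.
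Define
\begin{equation}\label{eq:sigmat}
\sigma_t(\nu)=\inf_\chi\cF_t(\nu,\chi),\qquad
\cF_t(\nu,\chi)=\int_{\R^d}\eta(z)\,\E\big|\nu\cdot z+\chi(\Pi^{0,z}-z)-\chi(\Pi^{0,z})\big|\dd z,
\end{equation}
and $\sigma_0=0$.
For $\lambda\in[0,\infty]$ let
\[
\cE^{(\lambda)}(\mu)=\begin{cases}\displaystyle\int_{X\cap\partial^*\{\mu=1\}}\sigma_{\lambda\rho(x)}(\nu_\mu(x))\,\rho^2(x)\dd\mathcal H^{d-1}(x)&\text{if }\mu\in BV(X;\{0,1\}),\\ \infty&\text{otherwise,}\end{cases}
\]
where $\partial^*$ is the reduced boundary and $\nu_\mu$ its unit normal.
The limit in~\cite{TT} is $\cE^{(\infty)}$.

Section~\ref{sec:main} states the results and compares them with earlier work.
Section~\ref{sec:prelim} collects the background, including a dual formula for $\sigma_t$.
Section~\ref{sec:compact} contains the central estimate and the compactness property.
Section~\ref{sec:gamma} proves $\Gamma$-convergence, and Section~\ref{sec:sharp} shows that the scaling is optimal.

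\section{Statement of Main Results and Assumptions}\label{sec:main}

\begin{mydef}
We call $(\rho,\eps_n,V,\eta)$ admissible if the following hold.
\begin{enumerate}
\item $X\subset\R^d$ is open and bounded with Lipschitz boundary, and $\rho$ is a continuous probability density on $X$ with $0<\inf\rho\leq\sup\rho<\infty$.
\item $\eps_n>0$ and $\eps_n\to0$.
\item $\eta:\R^d\to[0,\infty)$ is Borel and not almost everywhere zero, and $(1+|z|)\eta(z)$ is bounded and integrable.
\item $V:\R\to[0,\infty)$ is continuous, $V^{-1}(0)=\{0,1\}$, and $\liminf_{|y|\to\infty}V(y)/|y|>0$.
\end{enumerate}
\end{mydef}

Admissibility is assumed throughout.
The potentials allowed in~\cite{TT} are bounded, compactly supported and positive near the origin, so they satisfy condition 3.
All $\Gamma$-limits are taken in $TL^1$, see Section~\ref{sec:TL}.
Our first result answers (Q1) and (Q3).

\begin{theorem}\label{thm:A}
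Suppose that
\begin{equation}\label{eq:scaling}
n\eps_n^d\to\infty\quad\text{if }d\geq2,\qquad\qquad\frac{n\eps_n}{\log n}\to\infty\quad\text{if }d=1.
\end{equation}
Then the following hold with probability one.
\begin{enumerate}
\item Compactness: every sequence with $\sup_n\cE_n(\mu_n)<\infty$ is relatively compact in $TL^1$, and its cluster points belong to $BV(X;\{0,1\})$.
\item $\Gamma$-limit: $\Glim_{n\to\infty}\cE_n=\cE^{(\infty)}$.
\end{enumerate}
Conversely, if \eqref{eq:scaling} fails then the second statement fails with positive probability.
\end{theorem}

For (Q2) we need the Poisson graph to have at most one infinite component.
We ensure this by assuming that
\begin{equation}\label{eq:U}
d\geq2,\text{ and either $\eta$ has bounded support or $\eta>0$ almost everywhere.}
\end{equation}

\begin{proposition}\label{prop:sigma}
Let $d\geq2$.
\begin{enumerate}
\item Each $\sigma_t$ is a seminorm. For $\nu\neq0$ the function $t\mapsto\sigma_t(\nu)$ is non-decreasing, is strictly less than $\sigma_\infty(\nu)$ for $t<\infty$, and tends to $\sigma_\infty(\nu)$ as $t\to\infty$.
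\item Assume \eqref{eq:U}. There is $t_*\in[0,\infty)$ such that $\sigma_t$ is a norm if and only if $t>t_*$. The map $(t,\nu)\mapsto\sigma_t(\nu)$ is continuous on $(t_*,\infty)\times\R^d$.
\end{enumerate}
\end{proposition}

\begin{theorem}\label{thm:B}
Assume \eqref{eq:U} and let $n\eps_n^d\to\lambda\in(0,\infty)$.
The following hold with probability one.
\begin{enumerate}
\item Supercritical data: if $\lambda\inf\rho>t_*$ then $\Glim_{n\to\infty}\cE_n=\cE^{(\lambda)}$. If moreover $\eta>0$ almost everywhere, the compactness statement of Theorem~\ref{thm:A} holds.
\item Subcritical data: if $\sigma_{\lambda\sup\rho}=0$ then the $\Gamma$-limit is $0$ on $L^1(X;\{0,1\})$ and $\infty$ elsewhere. The same is true for $\lambda=0$ when $\eta$ has bounded support.
\item Mixed data: if $\sigma_{t_*}=0$ then, whatever the value of $\lambda$, the $\Gamma$-limit exists at every $\mu\in BV(X;\{0,1\})$ and equals $\cE^{(\lambda)}(\mu)$.
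\end{enumerate}
\end{theorem}

The next proposition, proved in Appendix~\ref{app}, describes $\sigma_t$ at and below the threshold for the usual potentials.

\begin{proposition}\label{prop:examples}
Assume \eqref{eq:U}, and let $\varphi:[0,\infty)\to[0,\infty)$ denote a non-increasing function.
\begin{enumerate}
\item If the invertible linear maps $A$ with $\eta\circ A=\eta$ have no common invariant subspace other than $\{0\}$ and $\R^d$, then $\sigma_{t_*}=0$.
\item If $\eta=\varphi\circ\pi$, where $\pi$ is the gauge of a bounded open convex set containing $0$, then $\sigma_t=0$ for $t<t_*$.
\item If $\eta(z)=\varphi(|Az|)$ with $A$ invertible, and $R=\sup\{y:\varphi(y)>0\}\in(0,\infty]$, then $t_*=t_c|\det A|R^{-d}$ and $\sigma_{t_*}=0$.
\end{enumerate}
\end{proposition}

Combining these statements gives the following.

\begin{corollary}
Let $d\geq2$, let $\rho$ be constant and let $n\eps_n^d\to\lambda\in(0,\infty]$.
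For the potentials in parts 1 and 3 of Proposition~\ref{prop:examples}, the $\Gamma$-limit exists almost surely for every $\lambda$.
It is $\cE^{(\lambda)}$ if $\lambda\rho>t_*$, and otherwise it is $0$ on $L^1(X;\{0,1\})$ and $\infty$ elsewhere.
For the potentials in part 2 the same holds for every $\lambda\neq t_*/\rho$.
\end{corollary}

\subsection{Comments on the Main Results}

\paragraph*{Earlier work on the scaling.}
The $TL^1$ framework and the $\Gamma$-limit of $GTV_n$ for radial $\eta$ are due to Garc\'ia Trillos and Slep\v{c}ev~\cite{GTS}.
Cristoferi and Thorpe~\cite{CT} extended~\cite{TT} to $p$-th powers of differences.
All three papers require $\eps_n$ to be much larger than the $\infty$-transportation distance between the data and $\rho$.
For Cheeger cuts with radial weights, M\"uller and Penrose~\cite{MP} reached $\lambda_n\gg\log n$ in every dimension $d\geq2$.
Caroccia~\cite{Car} proved compactness, in a weaker topology, for $p$-Dirichlet energies with $\lambda_n$ of order $\log n$.
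Mercer and van Gennip~\cite{MvG} proved compactness when $\eps_n$ is at least a constant multiple of the transportation distance.
Theorem~\ref{thm:A} allows $\lambda_n$ to diverge arbitrarily slowly when $d\geq2$, so the graph may have many connected components.

\paragraph*{Earlier work on bounded degree.}
The cut of a \emph{fixed} set approximates the perimeter with tension $\sigma_\infty$ even on very sparse graphs~\cite{GTSvB}.
Theorem~\ref{thm:B} shows that the $\Gamma$-limit is strictly smaller.
The closest results we know for Poisson points are planar.
Braides and Piatnitski~\cite{BP} treat nearest neighbour interface energies, and Braides and Caroccia~\cite{BC} treat the Dirichlet energy.
On $\mathbb Z^d$ with independent capacities, the analogue of $\sigma_t$ is the flow constant.
Cerf and Th\'eret~\cite{CeT} proved a law of large numbers for minimal cuts in a domain, Rossignol and Th\'eret~\cite{RT} proved continuity of the flow constant, and Zhang~\cite{Zh} proved that it vanishes at criticality.

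\paragraph*{Method.}
We show that the energy controls the gradient of a local average, with the sharp constant, on all but a few blocks.
A Peierls argument then shows that an interface cannot profit from the exceptional blocks.
Several ingredients are borrowed.
Averaging over cells appears in~\cite{MP}, and percolation of bad boxes in~\cite{Car}.
The use of $\eta*\eta$ comes from Alberti and Bellettini~\cite{AB}.
Formula~\eqref{eq:sigmat} is the linear growth version of the corrector formula of stochastic homogenization~\cite{JKO}.
Lemma~\ref{lem:allard} is a form of Allard's strong constancy lemma~\cite{All}, with the singular integral argument used in~\cite{DR}.
The thinning argument in the appendix is that of~\cite{ACCFR}.

\paragraph*{What is not proved.}
For potentials without symmetry we do not know whether $\sigma_{t_*}=0$, and we identify $t_*$ with the percolation threshold only in part 3 of Proposition~\ref{prop:examples}.
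For mixed data we do not determine the limit outside $BV$.
For $d=1$ we do not identify the limit when \eqref{eq:scaling} fails.
Compactness is not to be expected in Theorem~\ref{thm:B} when $\eta$ has bounded support, since a positive fraction of the vertices is then isolated.

\section{Preliminary Material}\label{sec:prelim}

\subsection{Notation}

We write $|A|$ for Lebesgue measure, $\#A$ for cardinality, and $B_r$ for the open ball of radius $r$ about the origin.
A function is \emph{binary} if it takes values in $\{0,1\}$.
The symbol $\wto$ denotes weak convergence of measures against compactly supported continuous functions.
We fix a smooth, radial, radially non-increasing $\phi\geq0$ with support in $B_1$ and integral one, and put $\phi_r=r^{-d}\phi(\cdot/r)$.

Replacing $\eta$ by its even part changes neither $\cE_n$ nor $\sigma_t$, so in Sections~\ref{sec:prelim}--\ref{sec:sharp} we take $\eta$ even.
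Some proofs use auxiliary random variables.
This is harmless, as the theorems concern only the data.

\subsection{\texorpdfstring{$\Gamma$}{Gamma}-Convergence and Transportation}\label{sec:TL}

Let $P=\rho\dd x$ and $P_n=\frac1n\sum_{i=1}^n\delta_{\xi_i}$.
Almost surely $P_n\wto P$, and there are maps $T_n:X\to\Psi_n$ pushing $P$ forward to $P_n$ with $T_n\to\mathrm{Id}$ in $L^1(P)$.
One says that $\mu_n\to\mu$ in $TL^1$ if $\mu_n\circ T_n\to\mu$ in $L^1(P)$.
This does not depend on the choice of $T_n$~\cite{GTS}.
If $u_n$ and $\mu$ are binary then $|u_n\circ T_n-\mu|$ is affine in $u_n\circ T_n$, and so
\begin{equation}\label{eq:weakstrong}
u_n\to\mu\text{ in }TL^1\quad\Longleftrightarrow\quad u_nP_n\wto\mu P.
\end{equation}
The $\Gamma$-limit at $\mu$ equals $\cE(\mu)$ if $\liminf\cE_n(\mu_n)\geq\cE(\mu)$ for every $\mu_n\to\mu$, and $\limsup\cE_n(\mu_n)\leq\cE(\mu)$ for some $\mu_n\to\mu$.

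For $f:\Psi_n\to\R$ we have the coarea formula $GTV_n(f)=\int_\R GTV_n(\I_{f>\tau})\dd\tau$.
Hence for $\kappa\in(0,\frac12)$ there is $\tau\in(\kappa,1-\kappa)$ such that $u=\I_{f>\tau}$ satisfies
\begin{equation}\label{eq:round}
GTV_n(u)\leq\frac{GTV_n(f)}{1-2\kappa},\qquad |u-b|\leq\frac{|f-b|}{\kappa}\quad\text{for }b\in\{0,1\}.
\end{equation}

\begin{lemma}\label{lem:round}
If $\sup_n\cE_n(\mu_n)<\infty$, there are binary $u_n$ with $\int|u_n-\mu_n|\dd P_n\to0$ and $GTV_n(u_n)\leq(1+o(1))\cE_n(\mu_n)$.
\end{lemma}

\begin{proof}
For each $\gamma>0$ there is $C_\gamma$ with $\dist(y,\{0,1\})\leq\gamma+C_\gamma V(y)$ for all $y$.
Thus $\int\dist(\mu_n,\{0,1\})\dd P_n\to0$.
Apply \eqref{eq:round} with $\kappa=\kappa_n\to0$ slowly enough.
\end{proof}

\subsection{Total Variation}

For a seminorm $\sigma$ and $v\in BV$, let $\sigma(Dv)$ be the measure $\sigma(\mathrm dDv/\mathrm d|Dv|)\,|Dv|$.
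We use compactness, lower semicontinuity and the Poincar\'e inequality in $BV$, and the following two facts from~\cite{AFP}.
First, every $\mu\in BV(X)$ is an $L^1(X)$ limit of functions $v_j\in C_c^1(\R^d)$ with $\int_X|\nabla v_j|\to|D\mu|(X)$.
Second (Reshetnyak's theorem), for such a sequence $\int_Xg(x,\nabla v_j)\dd x\to\int_Xg(x,D\mu)$ whenever $g$ is positively 1-homogeneous in its second variable and is bounded and continuous on $X\times\mathbb S^{d-1}$.

\begin{lemma}\label{lem:allard}
Let $d\geq2$, let $O$ be an open cube, let $F_1,\dots,F_d$ be a basis of $\R^d$, and let $v_k:O\to[0,1]$ be measurable.
Suppose that smooth vector fields $j_k^i$ satisfy $j_k^i-F_iv_k\to0$ in $L^1(O)$ and $\sup_k\|\dv j_k^i\|_{L^1(O)}<\infty$ for each $i$.
Then $(v_k)$ is relatively compact in $L^1(O)$.
\end{lemma}

\begin{proof}
By taking linear combinations we may assume that $F_i$ is the standard basis.
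Let $\psi\in C_c^\infty(O)$, let $E_k^i=\psi(F_iv_k-j_k^i)$, and let $\Phi$ be the fundamental solution of the Laplacian.
Then
\[ \psi v_k=\sum_i\partial_i\Phi*\partial_i(\psi v_k)=\sum_i\partial_i\Phi*\dv(\psi j_k^i)+\sum_{i,l}\partial_i\partial_l\big(\Phi*(E_k^i)_l\big). \]
The functions $\dv(\psi j_k^i)$ are bounded in $L^1$ with supports in a fixed compact set, and $\nabla\Phi\in L^1_{\mathrm{loc}}$.
So the first sum is relatively compact in $L^1_{\mathrm{loc}}$.
Each $E_k^i$ is bounded and compactly supported, and $E_k^i\to0$ in $L^1$.
So the second sum tends to zero in measure, by the Calder\'on-Zygmund weak $(1,1)$ inequality~\cite{St}.
Thus $(\psi v_k)$ is relatively compact in measure.
As $0\leq v_k\leq1$ and $\psi$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Correctors and Flows}

Let $\Pi$ be a Poisson process of intensity $t\in(0,\infty)$, let $m=t^{-1}\sum_{x\in\Pi}\delta_x$, and write $\chi_x=\chi(\Pi-x)$.
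Join $x,y\in\Pi$ by an edge if $\eta(x-y)>0$.
We use the following known results.
\begin{itemize}
\item The Mecke formula~\cite{LP}. In particular, for Borel sets $A$,
\begin{equation}\label{eq:mecke}
\E\int_A\int\eta(y-x)\,|\nu\cdot(y-x)+\chi_y-\chi_x|\,m(\mathrm dy)\,m(\mathrm dx)=|A|\,\cF_t(\nu,\chi).
\end{equation}
\item The mean ergodic theorem~\cite{NZ}. Suppose a random vector measure is a translation equivariant function of $\Pi$, has mean $F\dd x$, and its variation has finite intensity. Then its averages over large balls or cubes converge to $F$ in mean. The same follows for its convolution with $\phi_s$ as $s\to\infty$.
\item Uniqueness. If $\{\eta>0\}$ has positive finite measure, the graph almost surely has at most one infinite component. This is the unmarked case of the uniqueness theorem for the stationary random connection model in~\cite{CL}. If $\eta>0$ almost everywhere, the graph is almost surely complete.
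\item Hoeffding's inequalities~\cite{Ho} for bounded independent sums and for $U$-statistics. The latter says that the average of a $[0,B]$-valued kernel over the pairs of $N$ independent identically distributed points exceeds its mean by $\gamma$ with probability at most $\exp(-2\lfloor N/2\rfloor\gamma^2/B^2)$.
\end{itemize}
A corrector is \emph{local} if it depends only on the points in some bounded set.

\begin{lemma}\label{lem:corr}
The function $\sigma_t$ is a seminorm, $\sigma_t\leq\sigma_\infty$, and $\sigma_t$ is non-decreasing in $t$.
There are local correctors $\chi^1,\chi^2,\dots$ such that $\sigma_t(\nu)=\inf_k\cF_t(\nu,\chi^k)$ for all $(t,\nu)\in(0,\infty)\times\R^d$, and each $\cF_t(\nu,\chi^k)$ is continuous in $(t,\nu)$.
\end{lemma}

\begin{proof}
The map $\cF_t$ is a seminorm in the pair $(\nu,\chi)$, and $\cF_t(\nu,0)=\sigma_\infty(\nu)$.
This gives the first two claims.
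For $t'<t$ put $\chi'(\zeta)=\E\chi(\zeta\cup\Pi')$, where $\Pi'$ is Poisson of intensity $t-t'$.
Jensen's inequality gives $\cF_{t'}(\nu,\chi')\leq\cF_t(\nu,\chi)$.

Next put $\chi^{(R)}(\zeta)=\E\chi((\zeta\cap B_R)\cup(\Pi\setminus B_R))$.
By martingale convergence and the Mecke formula, almost surely $\chi^{(R)}_x\to\chi_x$ for all $x\in\Pi$.
Dominated convergence in \eqref{eq:mecke} shows that local correctors suffice in \eqref{eq:sigmat}.
For these $\cF_t(\nu,\chi)$ is continuous, because the law of $\Pi$ on a bounded set is continuous in $t$ in total variation.
Finally, an infimum of continuous functions on a separable metric space is the infimum of a countable subfamily.
\end{proof}

A \emph{flow} is a function $f(x,y)=\eta(y-x)a(\Pi-x,y-x)$ of $x,y\in\Pi$, with $a$ measurable and $|a|\leq1$, which almost surely has three properties.
It is antisymmetric, it satisfies $\int f(x,y)\,m(\mathrm dy)=0$ for every $x\in\Pi$, and it vanishes on finite components.
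Its \emph{flux} is
\[ F=\E\int_{[0,1)^d}\int f(x,y)(y-x)\,m(\mathrm dy)\,m(\mathrm dx). \]

\begin{lemma}\label{lem:flow}
For $t\in(0,\infty)$ there are countably many flows whose fluxes $F_i$ satisfy $\sigma_t(\nu)=\sup_iF_i\cdot\nu$ for all $\nu$.
Moreover $\sigma_t(\nu)<\sigma_\infty(\nu)$ for $\nu\neq0$.
\end{lemma}

\begin{proof}
Let $M$ be the finite measure $\mathbb P(\Pi^{0,z}\in\mathrm d\zeta)\,\eta(z)\dd z$ on pairs $(\zeta,z)$.
It is invariant under the involution $\iota(\zeta,z)=(\zeta-z,-z)$.
Put $\nabla\chi=\chi(\zeta-z)-\chi(\zeta)$.
Then $\sigma_t(\nu)$ is the distance in $L^1(M)$ from $\nu\cdot z$ to the subspace $\{\nabla\chi\}$.
By the Hahn-Banach theorem there is $a$ with $|a|\leq1$ and
\[ \int a\,\nabla\chi\dd M=0\quad\text{for all }\chi,\qquad\int a\,\nu\cdot z\dd M=\sigma_t(\nu). \]
Both $\nabla\chi$ and $z$ are odd under $\iota$, so we may take $a$ odd.
Then $\int a\chi\dd M=0$ for all $\chi$, which by the Mecke formula means
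\begin{equation}\label{eq:divfree}
\sum_{z\in\Pi}\eta(z)a(\Pi^0,z)=0\quad\text{almost surely.}
\end{equation}
The vector $F=\int az\dd M$ satisfies $F\cdot\nu=\sigma_t(\nu)$.
It also satisfies $F\cdot\nu'\leq\sigma_t(\nu')$ for all $\nu'$, since $F\cdot\nu'=\int a(\nu'\cdot z+\nabla\chi)\dd M$.

Let $\chi$ be a coordinate of the barycentre of the component of $0$ if this component has diameter at most $R$, and let $\chi=0$ otherwise.
Then $-\nabla\chi$ is the same coordinate of $z$ on such components, and is zero on the others.
Letting $R\to\infty$ shows that finite components contribute nothing to $F$.
Setting $a=0$ on them gives a flow with flux $F$.
Now let $\nu$ run through a countable dense set.

If $\sigma_t(\nu)=\sigma_\infty(\nu)$ with $\nu\neq0$, then $a=\operatorname{sign}(\nu\cdot z)$ $M$-almost everywhere.
The sum in \eqref{eq:divfree} then has variance $t\int\eta^2>0$, a contradiction.
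\end{proof}

\section{The Compactness Property}\label{sec:compact}

Throughout this section either $t=\infty$, or $t\in(0,\infty)$, \eqref{eq:U} holds and $\sigma_t$ is a norm.
For $t=\infty$ put $\theta=1$.
For $t<\infty$ let $\theta$ be the probability that $0$ lies in an infinite component of $\Pi^0$.
This is positive because a non-zero flow exists, and it equals one if $\eta>0$ almost everywhere.

The next proposition yields compactness, the lim inf inequality and the continuity of $\sigma_t$.

\begin{proposition}\label{prop:key}
Let $t_n\to t$ and $\eps_n\to0$, and suppose that $N_n=t_n\eps_n^{-d}$ satisfies $\liminf N_n/n>0$.
If $d=1$ suppose also that $t_n/\log N_n\to\infty$.
Let $\Pi_n$ be Poisson processes of intensity $N_n$, let $m_n=N_n^{-1}\sum_{x\in\Pi_n}\delta_x$, let $U$ be an open cube, and put
\[ G_n(u)=\frac1{\eps_n}\int_U\int_U\eta_{\eps_n}(x-y)|u(x)-u(y)|\,m_n(\mathrm dx)\,m_n(\mathrm dy). \]
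With probability one the following holds.
If, along a subsequence, binary functions $u_n$ satisfy $u_nm_n\wto v\dd x$ in $U$ and $G_n(u_n)\to G<\infty$, then there is $w\in BV(U;\{0,1\})$ with
\[ \sigma_t(Dw)(U)\leq G,\qquad\theta w\leq v,\qquad\theta(1-w)\leq1-v. \]
\end{proposition}

In particular $w=v$ if $v$ is binary, or if $\theta=1$.

\subsection{Good Blocks}

In this subsection lengths are measured in units of $\eps_n$, and $\Pi$ is a Poisson process of intensity $t'$.
We put $m=t^{-1}\sum_{x\in\Pi}\delta_x$ if $t<\infty$, and $m=(t')^{-1}\sum_{x\in\Pi}\delta_x$ if $t=\infty$.

The construction depends on a length $s>0$, an integer multiple $r\geq1$ of $s$, and weights $\omega_x=\omega(\Pi-x)\in[0,1/\theta]$ determined by the points within distance $r$ of $x$.
For $z\in\mathbb Z^d$ we call $S=s(z+[0,1)^d)$ a \emph{cell} and $Q=r(z+[0,1]^d)$ a \emph{block}, and we put $Q^*=r(z+(-3,4)^d)$.
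For binary $u$ on $\Pi$ define, on each cell $S$ and with $0/0=0$,
\[ \bar u=\frac{\int_Su\omega\dd m}{\int_S\omega\dd m},\qquad q=\Big(1-\frac1{|S|}\int_S\omega\dd m\Big)_+. \]
It follows directly that
\begin{equation}\label{eq:cell}
|\bar u-b|\leq\frac1{|S|}\int_S|u-b|\,\omega\dd m+q\quad\text{on }S,\text{ for }b\in\{0,1\}.
\end{equation}
Finally let
\[ w=\bar u*\phi_r,\qquad e_u(\mathrm dx)=\Big(\int_{|y-x|\leq r}\eta(y-x)|u(y)-u(x)|\,m(\mathrm dy)\Big)m(\mathrm dx). \]
Since $0\leq\bar u\leq1$, we always have $|\nabla w|\leq C/r$ with $C$ depending only on $\phi$.

\begin{mydef}
Given $\kappa,c,\delta\in(0,1)$, a block $Q$ is good if the following hold for every binary $u$, and is bad otherwise.
\begin{enumerate}
\item[(G1)] If $e_u(Q^*)\leq r^{d-1}/\delta$ then $\sigma_t(\nabla w)\leq e_u*\phi_r+\delta/r$ on $Q$.
\item[(G2)] If $e_u(Q^*)\leq c\,r^{d-1}$ then $w$ takes no value in $(\kappa,1-\kappa)$ on $Q$.
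\item[(G3)] $\int_Qq\dd x\leq\delta r^d$.
\end{enumerate}
\end{mydef}

Whether $Q$ is good depends only on the points in $r(z+(-4,5)^d)$.

\begin{lemma}\label{lem:good}
For each $\kappa\in(0,\frac1{10})$ there is $c\in(0,1)$ such that, for all $\delta,p\in(0,1)$, one can choose $s,r,\omega$ with the following property.
If $t=\infty$, a block is bad with probability at most $Ce^{-t'/C}$, where $C$ is independent of $t'$.
If $t<\infty$, it is bad with probability at most $p$ for all $t'$ close enough to $t$.
\end{lemma}

\begin{proof}
Take $Q=r[0,1]^d$.
Steps 1 and 2 treat $t=\infty$, and Steps 3 and 4 treat $t<\infty$.

\paragraph*{Step 1. Continuum estimates.}
For $a,b\in[0,1]$ let $\Delta(a,b)=a(1-b)+b(1-a)$.
This is the probability that independent Bernoulli variables with means $a$ and $b$ differ.
So $\Delta$ satisfies the triangle inequality, and $\Delta(a,b)\geq|a-b|$.
For measurable $v:\R^d\to[0,1]$ put $w=v*\phi_r$ and
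\[ \bar e(y)=\int_{|z|\leq r}\eta(z)\Delta(v(y),v(y+z))\dd z. \]
Since $|\nabla w|\leq C/r$ and $|\nabla^2w|\leq C/r^2$,
\begin{equation}\label{eq:cont1}
\sigma_\infty(\nabla w(x))\leq\int_{|z|\leq r}\eta(z)|w(x+z)-w(x)|\dd z+\frac Cr\int\eta(z)|z|\min\Big\{1,\frac{|z|}r\Big\}\dd z\leq\bar e*\phi_r(x)+\frac\delta{2r}
\end{equation}
for all $r$ large enough, uniformly in $v$.

Choose $R$ such that $\eta^R=\eta\I_{B_R}$ is not almost everywhere zero.
The function $\eta^R*\eta^R$ is continuous and positive at $0$, so it is bounded below on some ball $B_\varrho$.
For $r\geq R$ the triangle inequality gives
\[ \int_{B_\varrho}\Delta(v(y),v(y+z))\dd z\leq C\big(\bar e(y)+\eta^R*\bar e(y)\big). \]
Divide the segment between $y,y'\in x+B_r$ into $N=\lceil2r/\varrho\rceil$ equal pieces.
For each piece change variables to its initial point and $z=(y'-y)/N$, with Jacobian $N^d$.
We obtain
\begin{equation}\label{eq:cont2}
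\begin{aligned}
2w(x)(1-w(x))&=\iint\Delta(v(y),v(y'))\phi_r(x-y)\phi_r(x-y')\dd y\dd y'\\
&\leq\frac{CN^{d+1}}{r^{2d}}\int_{x+B_r}\int_{B_\varrho}\Delta(v(y),v(y+z))\dd z\dd y\leq\frac{C_0}{r^{d-1}}\int_{x+B_{2r}}\bar e,
\end{aligned}
\end{equation}
where $C_0\geq1$ depends only on $\eta$ and $\phi$.
Put $c=\kappa/(4C_0)$, and fix an integer $r$ for which \eqref{eq:cont1} and \eqref{eq:cont2} hold.

\paragraph*{Step 2. Comparison with the point process.}
Take $\omega=1$, $\gamma\in(0,1)$, $D=r(-4,5)^d$ and $\tilde\eta=\eta\I_{|z|\leq r}$.
Choose $\eta'\in C_c(\R^d)$ with $\|\tilde\eta-\eta'\|_{L^1}\leq\gamma$.
Let $\mathcal G$ be the set of 1-Lipschitz functions $g$ with $|g|\leq1$ that vanish outside $Q^*$.
Choose $s$, with $1/s$ an integer, so small that $g(x)\eta'(x-y)$ oscillates by at most $\gamma$ on each product of two cells, for all $g\in\mathcal G$.

Apply Chernoff's bound to the cell counts, and Hoeffding's inequality conditionally on $\#(\Pi\cap D)$.
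Outside an event of probability $Ce^{-t'/C}$ we get
\[ \Big|\frac{m(S)}{|S|}-1\Big|\leq\frac\gamma{1+\|\eta'\|_\infty}\quad\text{for all cells }S\text{ meeting }D,\qquad\iint_{D^2\cap\{x\neq y\}}|\tilde\eta-\eta'|(x-y)\dd m\dd m\leq C_r\gamma. \]
Here $C_r$ is independent of $\gamma$, $s$ and $t'$.
For any two cells and any binary $u$,
\[ \iint_{S\times S'}|u(x)-u(y)|\dd m\dd m=m(S)m(S')\,\Delta(\bar u|_S,\bar u|_{S'}). \]
Hence $|\int g\dd e_u-\int g\bar e\dd x|\leq C_r\gamma$ for all $g\in\mathcal G$ and all $u$, where $\bar e$ is computed from $v=\bar u$.

Now take $\gamma$ small.
Taking $g$ to be a multiple of $\phi_r(x-\cdot)$ and using \eqref{eq:cont1} gives (G1).
Taking $g\geq0$ equal to one on $r[-2,3]^d$ and using \eqref{eq:cont2} gives $2w(1-w)\leq2C_0c=\kappa/2$ on $Q$ under the hypothesis of (G2), and this proves (G2).
The cell counts give (G3).

\paragraph*{Step 3. An approximate current.}
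Now let $t<\infty$.
The law of $\Pi$ on a bounded set is continuous in $t'$ in total variation, so it suffices to take $t'=t$.
Let $\cC$ be the unique infinite component, and let $\omega^\infty=\theta^{-1}\I_\cC$.

For each integer $s\geq1$ choose $R\geq2s$ so large that the following two conditions hold.
\begin{itemize}
\item The conditional expectation $\omega$ of $\omega^\infty(\Pi^0)$ given $\Pi\cap B_R$ satisfies $\E|\omega(\Pi^0)-\omega^\infty(\Pi^0)|\leq1/s$.
\item With probability at least $1-1/s$ a given cell $S$ is \emph{linked}. This means that any two points of $\cC\cap(S+B_{2s})$ are joined by a path in $S+B_R$ whose edges all have $\eta\geq1/R$.
\end{itemize}
The second condition can be met because $\cC$ is connected.
Call $S$ \emph{mixed} if $u$ is not constant on $\cC\cap(S+B_{2s})$.
If $r\geq4dR$, a linked mixed cell has $e_u(S+B_R)\geq1/(Rt^2)$.
So, with $O=(-2,3)^d$, the linked mixed cells in $rO$ have total volume at most $C_se_u(Q^*)$, where $C_s$ is independent of $r$.
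Fix a multiple $r=r(s)$ of $s$ with $r\geq\max\{4dR,sC_s\}$.

Let $f$ be one of the flows in Lemma~\ref{lem:flow}, with flux $F$.
Define a vector measure $J_u$ by
\[ \int\Phi\cdot\mathrm dJ_u=\iint u(x)f(x,y)\int_0^1(y-x)\cdot\Phi(x+\tau(y-x))\dd\tau\,m(\mathrm dy)\,m(\mathrm dx), \]
and put $j_u=J_u*\phi_s$.
For $\psi\in C_c^1(\R^d)$, antisymmetry and conservation of $f$ give
\[ \int\nabla\psi\cdot\mathrm dJ_u=\iint u(x)f(x,y)(\psi(y)-\psi(x))\dd m\dd m=-\iint f(x,y)(u(y)-u(x))\psi(x)\dd m\dd m. \]
Therefore
\begin{equation}\label{eq:div}
|\dv j_u|\leq(e_u+\ell)*\phi_s,\qquad\ell(\mathrm dx)=\Big(\int_{|y-x|>r}\eta(y-x)\,m(\mathrm dy)\Big)m(\mathrm dx).
\end{equation}
Note that $r^{1-d}\E\ell(Q^*)\leq C\int_{|z|>r}\eta(z)|z|\dd z\to0$ as $s\to\infty$.

Let $\hat j$ be defined like $j_u$, with $u(x)f(x,y)(y-x)$ replaced by $\eta(y-x)|y-x|$.
Let $\hat j^>$ be the part of $\hat j$ that comes from edges longer than $s$, and let $\hat F=\int\eta(z)|z|\dd z$.
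Everywhere we have
\[ |j_u-F\bar u|\leq2\hat F+|\hat j-\hat F|. \]
On a cell that is not mixed we can do better.
Let $b\in\{0,1\}$ be the value of $u$ on $\cC\cap(S+B_{2s})$, with $b=0$ if this set is empty.
Every edge of length at most $s$ that contributes to $j_u$ on $S$ starts in this set, so $|j_u-bj_1|\leq\hat j^>$ on $S$.
Here $j_1$ corresponds to $u\equiv1$.
Also \eqref{eq:cell} gives $|\bar u-b|\leq q+|S|^{-1}\int_S|\omega-\omega^\infty|\dd m$.

Define, on each cell $S$,
\[ Z=\hat j^>+|j_1-F|+|\hat j-\hat F|+q+\frac1{|S|}\int_S|\omega-\omega^\infty|\dd m+\I_{S\text{ is not linked}}. \]
This does not depend on $u$.
The preceding bounds show that, for every binary $u$,
\begin{equation}\label{eq:err}
r^{-d}\int_{rO}\big(|j_u-F\bar u|+\bar u(1-\bar u)\big)\dd x\leq Cr^{-d}\int_{rO}Z\dd x+\frac Cs\,r^{1-d}e_u(Q^*),
\end{equation}
where $C$ depends only on $\hat F$.
We claim that $\E\,r^{-d}\int_{rO}Z\dd x\to0$ as $s\to\infty$.
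The first term of $Z$ has mean $\int_{|z|>s}\eta(z)|z|\dd z$.
The last two have mean at most $1/s$.
The others are handled by the ergodic theorem, since $J_1$ has mean $F\dd x$ and $\omega^\infty m$ has mean $\mathrm dx$.

\paragraph*{Step 4. Passage to large scales.}
Choose a sequence of values of $s$ along which, almost surely, $r^{1-d}\ell(Q^*)\to0$ and $r^{-d}\int_{rO}Z\dd x\to0$ for each of the countably many flows.
It suffices to show that, on this event, $Q$ is good for all large $s$ in the sequence.
Property (G3) is clear, as $q\leq Z$.

Suppose that, for infinitely many $s$, some $u_s$ violates (G1) or (G2).
Put $v_s(x)=\bar u_s(rx)$ and $e_s(A)=r^{1-d}e_{u_s}(rA)$.
The measures $e_s$ have mass at most $1/\delta$ on $(-3,4)^d$, so along a subsequence $e_s\wto e$ there.
Since $\sigma_t$ is a norm, the fluxes $F_i$ span $\R^d$.
By \eqref{eq:div}, \eqref{eq:err} and Lemma~\ref{lem:allard}, applied to the fields $j_{u_s}(r\,\cdot)$, a subsequence of $v_s$ converges in $L^1(O)$ to some $v$.
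The same two estimates show that $v$ is binary and that $|F_i\cdot Dv|\leq e$ in $O$ for every $i$.
Hence
\[ \sigma_t(\nabla(v*\phi))=\sup_iF_i\cdot\nabla(v*\phi)\leq e*\phi\quad\text{on }[0,1]^d. \]
On $[0,1]^d$ we have $v_s*\phi\to v*\phi$ in $C^1$ and $e_s*\phi\to e*\phi$ uniformly.
The conclusion of (G1) reads $\sigma_t(\nabla(v_s*\phi))\leq e_s*\phi+\delta$, so it holds for large $s$.

Thus (G2) is violated for all large $s$ in the subsequence, and then $e(O)\leq c$.
By the Poincar\'e inequality there is $b\in\{0,1\}$ with $\|v-b\|_{L^1(O)}\leq C|Dv|(O)\leq C'c$.
The constant $C'$ depends only on $d$ and the fluxes.
If $c$ is small in terms of $\kappa$, this gives $|v*\phi-b|<\kappa$ on $[0,1]^d$.
So (G2) holds for large $s$, a contradiction.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}

Fix $\kappa\in(0,\frac1{10})$, take $c$ from Lemma~\ref{lem:good}, and put $\delta=\kappa c$.
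Call two blocks adjacent if they intersect.
There is $C_d\geq1$ such that at most $C_d^k$ connected sets of $k$ blocks contain a given block.
Choose $p$ so small that $p_1=p^{9^{-d}}$ satisfies $4C_dp_1^\delta\leq1$ and $2C_dp_1\leq\delta$, and then take $s,r,\omega$ from the lemma.

We return to the original units, in which blocks have side $h=r\eps_n$.
Fix open cubes $U'\Subset U''\Subset U$, and let $\cQ$ be the set of blocks that meet $U''$.
Put $L=\lceil h^{-1/4}\rceil$.

\paragraph*{Step 1. The bad blocks.}
Let $Y_Q$ be the minimum of $L$ and the size of the connected cluster of bad blocks of $\cQ$ containing $Q$, with $Y_Q=0$ if $Q$ is good.
We claim that almost surely, for large $n$:
\begin{enumerate}
\item[(B1)] every connected $K\subset\cQ$ with $\#K\geq L$ has at most $\delta\#K$ bad blocks;
\item[(B2)] $\sum_{Q\in\cQ}Y_Q\leq2\delta\#\cQ$;
\item[(B3)] if $d=1$, no block of $\cQ$ is bad.
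\end{enumerate}

Suppose first that $d\geq2$ and $h^{-d}\geq n^{1/2}$.
For large $n$ each block is bad with probability at most $p$.
Blocks whose indices agree modulo 9 are independent, so $k$ given blocks are all bad with probability at most $p_1^k$.
Thus (B1) fails with probability at most
\[ \#\cQ\sum_{k\geq L}(2C_dp_1^\delta)^k\leq2^{1-L}\#\cQ. \]
Also $\E Y_Q\leq\sum_{k\geq1}(C_dp_1)^k\leq\delta$.
The variables $Y_Q\in[0,L]$ split into $O(L^d)$ independent families of size $O(\#\cQ/L^d)$.
By Hoeffding's inequality, (B2) fails with probability at most $CL^d\exp(-\delta^2\#\cQ/(CL^{d+2}))$.
Since $\#\cQ$ is of order $h^{-d}$, both bounds are $O(h^{4d})=O(n^{-2})$.

If $d\geq2$ and $h^{-d}<n^{1/2}$, then $t_n\geq N_n^{1/2}/C$, which for large $n$ is possible only when $t=\infty$.
In this case, and when $d=1$, the ratio $t_n/\log N_n$ is large.
Some block of $\cQ$ is then bad with probability at most $CN_ne^{-t_n/C}=O(n^{-2})$.
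The claim follows from the Borel-Cantelli lemma.
Chernoff's bound also gives $m_n\wto\mathrm dx$ almost surely.
The rest of the argument is deterministic, and from now on $C$ does not depend on $\kappa$, $U'$ or $n$.

\paragraph*{Step 2. Removing small components.}
Let $u_n$ be as in the proposition, extended by zero.
Let $\bar u_n,w_n,q_n$ be the associated functions, and let $e_n$ be $\eps_n^{d-1}e_{u_n}$ transported to the original units.
Then (G1)--(G3) hold on good blocks with $h$ in place of $r$.
Moreover $e_n(\bigcup_{Q\in\cQ}Q^*)\leq G+o(1)$.
For $t<\infty$ we use here that $t_n/t\to1$.

Call $Q\in\cQ$ \emph{active} if $e_n(Q^*)>ch^{d-1}$, and \emph{heavy} if $e_n(Q^*)>h^{d-1}/\delta$.
The numbers of such blocks satisfy
\begin{equation}\label{eq:count}
n_{\mathrm{act}}\leq7^d(G+o(1))\frac{h^{1-d}}c,\qquad n_{\mathrm{heavy}}\leq7^d(G+o(1))\,\delta h^{1-d}.
\end{equation}
Call a block \emph{marked} if it is active or bad.
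By (B2) and \eqref{eq:count}, the marked blocks have total volume at most $C\delta+o(1)$.

Let $H:[0,1]\to[0,1]$ be smooth, equal to $0$ on $[0,2\kappa]$ and to $1$ on $[1-2\kappa,1]$, with $0\leq H'\leq(1-5\kappa)^{-1}$.
Then $|H(y)-y|\leq C\kappa$.
By (G2), $H(w_n)$ is binary and locally constant in a neighbourhood of every unmarked block of $\cQ$.

Consider the connected components $K$ of the marked blocks that meet $U'$.
Call $K$ \emph{small} if $d\geq2$ and $\#K<L$, and \emph{large} otherwise.
Since $Lh\to0$, all blocks bordering a small $K$ belong to $\cQ$ and are unmarked.
So $\I_K\nabla H(w_n)$ is a smooth, compactly supported, curl free field on $\R^d$, and hence equals $\nabla g_K$ for some $g_K$.
The set $K$ lies in a cube of side $h\#K$.
The complement of this cube is connected because $d\geq2$, so we may take $g_K=0$ there.
Consequently
\[ \|g_K\|_{L^1}\leq h\#K\,\|\nabla g_K\|_{L^1}\leq Ch^d(\#K)^2. \]

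Put $\tilde w_n=H(w_n)-\sum_{K\text{ small}}g_K$.
A small component either contains an active block or is a cluster of bad blocks.
Therefore
\begin{equation}\label{eq:close}
\|\tilde w_n-H(w_n)\|_{L^1(U')}\leq Ch^d\Big(L^2n_{\mathrm{act}}+\sum_{Q\in\cQ}Y_Q\Big)\leq C\delta+o(1).
\end{equation}

\paragraph*{Step 3. The energy bound.}
In $U'$ the gradient of $\tilde w_n$ vanishes outside the large components, and equals $\nabla H(w_n)$ on them.
By (B1) and (B3) these components contain at most $2\delta n_{\mathrm{act}}$ bad blocks.
On bad or heavy blocks we use $|\nabla w_n|\leq C/h$.
The remaining marked blocks are active and good, and on them we use (G1).
With \eqref{eq:count} and $\delta=\kappa c$ this gives
\[ (1-5\kappa)\int_{U'}\sigma_t(\nabla\tilde w_n)\dd x\leq G+o(1)+Ch^{d-1}(\delta n_{\mathrm{act}}+n_{\mathrm{heavy}})\leq(1+C\kappa)G+o(1). \]

Since $\sigma_t$ is a norm, along a subsequence $\tilde w_n\to\tilde w$ in $L^1(U')$, and $\sigma_t(D\tilde w)(U')\leq(1+C\kappa)G$.
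We may also assume that $\bar u_n\to\bar v$ and $q_n\to\bar q$ weakly$^*$ in $L^\infty(U')$.
Then $w_n\to\bar v$ weakly$^*$ too.
By \eqref{eq:close}, (G3), (B2) and the bound on the volume of the marked blocks,
\[ \int_{U'}\big(|\tilde w-\bar v|+\bar q+\dist(\tilde w,\{0,1\})\big)\dd x\leq C\kappa. \]
Passing to the limit in \eqref{eq:cell}, with $\omega\leq1/\theta$, gives $\theta(\bar v-\bar q)\leq v$ and $\theta(1-\bar v-\bar q)\leq1-v$ in $U'$.

Finally let $\kappa\to0$ and $U'\uparrow U$ along a fixed sequence, so that only countably many null sets are involved.
By compactness and lower semicontinuity in $BV$, a subsequence of the functions $\tilde w$ converges in $L^1_{\mathrm{loc}}(U)$ to a function $w$ with the stated properties. \qed

\subsection{Compactness on Point Clouds}

Let $GTV_n(u;U)$ be the part of $GTV_n(u)$ that comes from pairs of points in $U$.

\begin{lemma}\label{lem:cube}
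Assume either \eqref{eq:scaling}, with $\lambda=\infty$, or \eqref{eq:U} and $\lambda_n\to\lambda\in(0,\infty)$.
With probability one the following holds for every open cube $U\Subset X$ with rational vertices, and every rational $\rho_0\in(0,\inf_U\rho)$ for which $\sigma_{\lambda\rho_0}$ is a norm.
Suppose that, along a subsequence, $u_n$ is binary, $GTV_n(u_n)$ is bounded and $u_nP_n\wto vP$.
\begin{enumerate}
\item If $v$ is binary then $v\in BV(U)$ and $\rho_0^2\,\sigma_{\lambda\rho_0}(Dv)(U)\leq\liminf GTV_n(u_n;U)$.
\item If $\lambda=\infty$ or $\eta>0$ almost everywhere, then $\dist(v,\{0,1\})\leq1-\rho_0/\rho$ almost everywhere in $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M_n^-$ be a Poisson variable with mean $n-n^{2/3}$, independent of the data.
For large $n$ keep each $\xi_i\in U$ with $i\leq M_n^-$, independently, with probability $n\rho_0/((n-n^{2/3})\rho(\xi_i))$.
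The retained points form a Poisson process $\Pi_n$ of intensity $n\rho_0$ on $U$.
Almost surely $M_n^-\leq n$ for large $n$.
Then $\rho_0m_n\leq P_n$ on $U$ and $\rho_0^2G_n(u_n)\leq GTV_n(u_n;U)$.

Pass to a subsequence along which the lim inf is a limit, $G_n(u_n)$ converges, and $u_nm_n\wto v'\dd x$.
We have $\rho_0v'\leq\rho v$ and $\rho_0(1-v')\leq\rho(1-v)$.
Proposition~\ref{prop:key}, with $t_n=\lambda_n\rho_0$, gives a binary $w$ with $\rho_0^2\sigma_{\lambda\rho_0}(Dw)(U)\leq\liminf GTV_n(u_n;U)$ and
\[ \theta\rho_0w\leq\rho v,\qquad\theta\rho_0(1-w)\leq\rho(1-v). \]
If $v$ is binary these force $w=v$.
If $\theta=1$ they give the second claim.
\end{proof}

\begin{proposition}\label{prop:compact}
Assume either \eqref{eq:scaling}, or that $d\geq2$, $\eta>0$ almost everywhere, $\lambda_n\to\lambda\in(0,\infty)$ and $\sigma_t$ is a norm for some $t<\lambda\inf\rho$.
With probability one, every sequence with $\sup_n\cE_n(\mu_n)<\infty$ is relatively compact in $TL^1$.
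\end{proposition}

\begin{proof}
Take $u_n$ from Lemma~\ref{lem:round}.
Every subsequence has a further subsequence with $u_nP_n\wto vP$ for some $v:X\to[0,1]$.
Apply part 2 of Lemma~\ref{lem:cube} on small cubes, with $\rho_0$ close to $\inf_U\rho$.
Since $\rho$ is continuous, $v$ is binary.
By \eqref{eq:weakstrong}, both $u_n$ and $\mu_n$ converge to $v$ in $TL^1$ along this subsequence.
\end{proof}

\section{\texorpdfstring{$\Gamma$}{Gamma}-Convergence}\label{sec:gamma}

We first complete the description of the surface tension.

\begin{proof}[Proof of Proposition~\ref{prop:sigma}]
In view of Lemmas~\ref{lem:corr} and~\ref{lem:flow}, it suffices to prove the following.
If $t\in(0,\infty]$ is as in Section~\ref{sec:compact}, $t_n\to t$ and $|\nu|=1$, then
\begin{equation}\label{eq:lsc}
\liminf_{n\to\infty}\sigma_{t_n}(\nu)\geq\sigma_t(\nu).
\end{equation}
Indeed, Lemma~\ref{lem:corr} gives the matching upper bound.
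The convergence is then uniform on the unit sphere, because all the seminorms are dominated by $\sigma_\infty$.
Under \eqref{eq:U}, the set of finite $t$ for which $\sigma_t$ is a norm is therefore open and contains all large $t$.
By monotonicity it is an interval $(t_*,\infty)$.

Choose correctors $\chi_n$ with $\cF_{t_n}(\nu,\chi_n)\leq\sigma_{t_n}(\nu)+1/n$.
For this proof only, choose $\eps_n\to0$ so fast that $\eps_n\|\chi_n\|_\infty\to0$ and $t_n\eps_n^{-d}\geq n$.
In the setting of Proposition~\ref{prop:key}, with $U=(0,1)^d$, put
\[ f_n(x)=\nu\cdot x+\eps_n\chi_n\big((\Pi_n-x)/\eps_n\big). \]
By \eqref{eq:mecke}, $\E G_n(f_n)\leq\cF_{t_n}(\nu,\chi_n)$.
Almost surely $\I_{f_n>\tau}m_n\wto\I_{\nu\cdot x>\tau}\dd x$ for every $\tau$.
So Proposition~\ref{prop:key} gives
\[ \liminf_{n\to\infty}G_n(\I_{f_n>\tau})\geq\sigma_t(\nu)\,\mathcal H^{d-1}(U\cap\{\nu\cdot x=\tau\}). \]
Integrate in $\tau$ and take expectations, using Fatou's lemma each time, to obtain \eqref{eq:lsc}.
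\end{proof}

\begin{lemma}[The lim inf inequality]\label{lem:liminf}
Assume the hypotheses of Lemma~\ref{lem:cube}.
Let $X_+=X$ if $\lambda=\infty$, and $X_+=\{x\in X:\lambda\rho(x)>t_*\}$ otherwise.
With probability one, if $\mu_n\to\mu$ in $TL^1$ along a subsequence and $\liminf\cE_n(\mu_n)<\infty$, then $\mu$ is binary, $\mu\in BV_{\mathrm{loc}}(X_+)$, and
\[ \liminf_{n\to\infty}\cE_n(\mu_n)\geq\int_{X_+}\rho^2\,\sigma_{\lambda\rho}(D\mu). \]
\end{lemma}

\begin{proof}
Pass to a subsequence attaining the lim inf.
By Lemma~\ref{lem:round}, $\mu$ is binary and we may replace $\mu_n$ by binary functions $u_n$.
Lemma~\ref{lem:cube} gives $\mu\in BV_{\mathrm{loc}}(X_+)$.

Fix a compact $K\subset X_+$ and $\gamma>0$.
Cover $K$ by cubes from a fine grid, translated so that $|D\mu|$ does not charge their faces.
Inside each of these cubes take an open cube $U$ with rational vertices, so that together they carry all but $\gamma$ of the integral over $K$.
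If the grid is fine enough, continuity of $\rho$ and Proposition~\ref{prop:sigma} allow us to choose for each $U$ a rational $\rho_0<\inf_U\rho$ with
\[ \rho_0^2\sigma_{\lambda\rho_0}\geq(1-\gamma)\rho^2(x)\sigma_{\lambda\rho(x)}\quad\text{for all }x\in U. \]
The cubes are disjoint, so $GTV_n(u_n)\geq\sum_UGTV_n(u_n;U)$.
Apply part 1 of Lemma~\ref{lem:cube} to each term, and let $\gamma\to0$ and $K\uparrow X_+$.
\end{proof}

The recovery sequence needs a strong law for $U$-statistics.

\begin{lemma}\label{lem:ustat}
Let $\Xi_n:X^2\to[0,\infty)$ be symmetric and measurable, with $\Xi_n\leq Cn$ and $\sup_x\int\Xi_n(x,y)\,P(\mathrm dy)\leq C$.
Then almost surely
\[ \frac1{n^2}\sum_{i\neq j}\big(\Xi_n(\xi_i,\xi_j)-\E\Xi_n(\xi_1,\xi_2)\big)\to0. \]
\end{lemma}

\begin{proof}
Expand the fourth moment of the sum.
Each term corresponds to a multigraph with four edges, and vanishes if some edge is disjoint from the other three.
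So we need only consider multigraphs with $k\leq2$ components.
Suppose such a multigraph has $l$ vertices.
Bound each factor by $\Xi_n+C$.
Bound the $4-l+k$ factors outside a spanning forest by $Cn$, and integrate the others starting from the leaves.
The term is $O(n^{4-l+k})$, and there are $O(n^l)$ such terms.
The normalized fourth moment is therefore $O(n^{-2})$, and the Borel-Cantelli lemma applies.
\end{proof}

\begin{lemma}[The existence of a recovery sequence]\label{lem:limsup}
Let $\lambda_n\to\lambda\in[0,\infty]$, and if $\lambda=0$ suppose that $\eta$ has bounded support.
With probability one, for every $\mu\in BV(X;\{0,1\})$ there are binary $u_n\to\mu$ in $TL^1$ with $\limsup\cE_n(u_n)\leq\cE^{(\lambda)}(\mu)$.
If $\sigma_{\lambda\sup\rho}=0$ then every binary $\mu\in L^1(X)$ is a limit of binary $u_n$ with $\cE_n(u_n)\to0$.
\end{lemma}

\begin{proof}
Fix $v\in C_c^1(\R^d)$ and $\gamma>0$.
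In Steps 1--3 we show that, almost surely, there are $f_n:\Psi_n\to\R$ with
\begin{equation}\label{eq:smooth}
\max_{\Psi_n}|f_n-v|\to0,\qquad\limsup_{n\to\infty}GTV_n(f_n)\leq\int_X\rho^2\sigma_{\lambda\rho}(\nabla v)\dd x+2\gamma.
\end{equation}

\paragraph*{Step 1. The case $\lambda=\infty$.}
Take $f_n=v$.
The kernel $\Xi_n(x,y)=\eps_n^{-1}\eta_{\eps_n}(x-y)|v(x)-v(y)|$ satisfies the hypotheses of Lemma~\ref{lem:ustat}, since $|z|\eta(z)$ is bounded and integrable and $\eps_n^{-d}\leq Cn$.
By dominated convergence its mean tends to $\int_X\rho^2\sigma_\infty(\nabla v)\dd x$.

\paragraph*{Step 2. The case $0<\lambda<\infty$.}
By Lemma~\ref{lem:corr}, the bounded continuous functions $\min_{k\leq N}\cF_{\lambda\rho}(\nabla v,\chi^k)$ decrease to $\sigma_{\lambda\rho}(\nabla v)$ as $N\to\infty$.
Take $N$ large and then a fine grid.
This gives an index $k(x)\leq N$, constant on each cube of the grid, with
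\[ \int_X\rho^2\cF_{\lambda\rho}(\nabla v,\chi^{k(x)})\dd x\leq\int_X\rho^2\sigma_{\lambda\rho}(\nabla v)\dd x+\gamma. \]
Let $M_n^+$ be an independent Poisson variable with mean $n+n^{2/3}$, and let $\Pi_n^+=\{\xi_i:i\leq M_n^+\}$.
This is a Poisson process, and almost surely it contains $\Psi_n$ for large $n$.
For $x\in\Pi_n^+$ put
\[ f_n(x)=v(x)+\eps_n\chi^{k(x)}\big((\Pi_n^+-x)/\eps_n\big). \]
Then $|f_n-v|\leq C\eps_n$ and $|f_n(x)-f_n(y)|\leq C(\eps_n+|x-y|)$.
By Lemma~\ref{lem:ustat}, edges longer than $R\eps_n$ contribute at most $C\int_{|z|>R}(1+|z|)\eta(z)\dd z$ to $\limsup GTV_n(f_n)$.
Fix $R$ so that this is at most $\gamma$.

Let $S_n$ be the contribution of the shorter edges, summed over all pairs in $\Pi_n^+$.
For each $x\in X$, the process $(\Pi_n^+-x)/\eps_n$ converges in total variation on bounded sets to a Poisson process of intensity $\lambda\rho(x)$.
The correctors are local, so the Mecke formula and dominated convergence give
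\[ \limsup_{n\to\infty}\E S_n\leq\int_X\rho^2\cF_{\lambda\rho}(\nabla v,\chi^{k(x)})\dd x. \]
Group the terms of $S_n$ by the cube of side $\eps_n$ that contains the first endpoint.
This writes $S_n$ as a sum of $O(n)$ variables with bounded range of dependence.
Each is at most $C/n$ times the square of a Poisson variable with bounded mean.
Hence $\E(S_n-\E S_n)^4=O(n^{-2})$, and $S_n-\E S_n\to0$ almost surely.

\paragraph*{Step 3. The case $\lambda=0$.}
The expected number of self-avoiding paths with $k$ edges of positive weight is at most $n(C\lambda_n)^k$.
Take $k=\lceil3\log n\rceil$.
Almost surely, for large $n$, every component has diameter at most $C\eps_n\log n$, which tends to zero.
On each component let $f_n$ be the value of $v$ at one of its points.
Then $GTV_n(f_n)=0$.

\paragraph*{Step 4. Binary functions.}
Almost surely \eqref{eq:smooth} holds for all rational $\gamma$ and all $v$ in a countable $C^1$-dense subset of $C_c^1(\R^d)$.
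Given $\mu\in BV(X;\{0,1\})$, choose $v_j$ in this subset with $v_j\to\mu$ in $L^1(X)$ and $\int_X|\nabla v_j|\to|D\mu|(X)$.
On $X\times\mathbb S^{d-1}$ the function $\rho^2(x)\sigma_{\lambda\rho(x)}(\nu)$ is a non-increasing limit of bounded continuous functions.
Reshetnyak's theorem therefore gives
\[ \limsup_{j\to\infty}\int_X\rho^2\sigma_{\lambda\rho}(\nabla v_j)\dd x\leq\cE^{(\lambda)}(\mu). \]
Apply \eqref{eq:round} to the functions $f_n$ built from $v_j$.
We obtain binary $u_n$, on which $V$ vanishes, with
\[ \limsup_{n\to\infty}\|u_n\circ T_n-\mu\|_{L^1(P)}\leq\frac{\|v_j-\mu\|_{L^1(P)}}\kappa,\qquad
\limsup_{n\to\infty}\cE_n(u_n)\leq\frac{\int_X\rho^2\sigma_{\lambda\rho}(\nabla v_j)\dd x+2\gamma}{1-2\kappa}. \]
Let $j\to\infty$, then $\gamma,\kappa\to0$, and take a diagonal sequence.
If $\sigma_{\lambda\sup\rho}=0$ then all the integrals vanish, and we need only $v_j\to\mu$ in $L^1(X)$.
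\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B} and of the direct part of Theorem~\ref{thm:A}]
By Lemma~\ref{lem:round}, the $\Gamma$-limit is $\infty$ at every $\mu$ that is not binary.
Lemma~\ref{lem:limsup} provides all the upper bounds, and this settles the subcritical case.

If $\lambda=\infty$ or $\lambda\inf\rho>t_*$, then $X_+=X$ and $\sigma_{\lambda\rho}$ dominates a fixed norm.
Lemma~\ref{lem:liminf} shows that limits of sequences of bounded energy lie in $BV(X;\{0,1\})$, and gives the lower bound.
Compactness is Proposition~\ref{prop:compact}.

If $\sigma_{t_*}=0$ then $\sigma_{\lambda\rho}$ vanishes outside $X_+$.
The lower bound in Lemma~\ref{lem:liminf} then equals $\cE^{(\lambda)}(\mu)$ for $\mu\in BV(X;\{0,1\})$.
\end{proof}

\section{Optimality of the Scaling}\label{sec:sharp}

We prove the converse part of Theorem~\ref{thm:A}.
Let $\mu=\I_{x_1>\tau_0}$, where the hyperplane $\{x_1=\tau_0\}$ meets $X$.
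Then $0<\cE^{(\infty)}(\mu)<\infty$.
It suffices to find, with positive probability and along a subsequence, $u_n\to\mu$ with $\liminf\cE_n(u_n)<\cE^{(\infty)}(\mu)$.
If \eqref{eq:scaling} fails, one of the following three cases occurs along a subsequence.

\paragraph*{Case 1: $d\geq2$ and $\lambda_n\to\lambda\in(0,\infty)$.}
The proof of Lemma~\ref{lem:limsup} applies along the subsequence.
By Lemma~\ref{lem:flow}, $\cE^{(\lambda)}(\mu)<\cE^{(\infty)}(\mu)$.

\paragraph*{Case 2: $d\geq2$ and $\lambda_n\to0$.}
Choose $R_n\to\infty$ with $\lambda_nR_n^{d+1}\to0$.
Let $f_n(\xi_i)$ be the first coordinate of the point of smallest index in $\xi_i+B_{R_n\eps_n}$.
Then $|f_n-x_1|\leq R_n\eps_n\to0$.

Condition on $\xi_i$ and $\xi_j$, and write $\xi_i-\xi_j=\eps_nz$.
We always have $|f_n(\xi_i)-f_n(\xi_j)|\leq\eps_n(|z|+2R_n)$.
With probability at least $1-C\lambda_nR_n^d$ no third point lies within $R_n\eps_n$ of either, and then the difference is at most $\eps_n|z|\I_{|z|\geq R_n}$.
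Thus
\[ \E\,GTV_n(f_n)\leq C\int_{|z|\geq R_n}\eta(z)|z|\dd z+C\lambda_nR_n^{d+1}\to0. \]
Along a further subsequence $GTV_n(f_n)\to0$ almost surely.
The coarea formula gives levels $\tau_n\to\tau_0$ such that $u_n=\I_{f_n>\tau_n}$ has energy tending to zero.

\paragraph*{Case 3: $d=1$ and $\lambda_n\leq A\log n$ for some $A>0$.}
Let $\beta=1/(4A\sup\rho)$, and let $\Pi_n^+$ be as in the proof of Lemma~\ref{lem:limsup}.
The interval $(\tau_0,\tau_0+n^{-1/4})$ contains at least $n^{3/4}/(C\log n)$ disjoint intervals $I_k$ of length $\beta\eps_n$.
They are independently free of points of $\Pi_n^+$, each with probability at least $\exp(-2\beta\lambda_n\sup\rho)\geq n^{-1/2}$.
So the number $Z_n$ of empty intervals satisfies $Z_n/\E Z_n\to1$ in probability, and almost surely along a further subsequence.

Let $Y_{n,k}$ be the graph total variation of the indicator of the half line to the right of $I_k$, with the normalization in \eqref{eq:En} but summed over $\Pi_n^+$.
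Given that $I_k$ is empty, $\Pi_n^+$ is a Poisson process on $X\setminus I_k$.
Hence, uniformly in $k$,
\[ \E[Y_{n,k}\mid I_k\text{ is empty}]\to y:=\rho^2(\tau_0)\int_\R\eta(z)(|z|-\beta)_+\dd z<\cE^{(\infty)}(\mu). \]
Let $Y_n$ be the least $Y_{n,k}$ over the empty intervals, with $Y_n=0$ if there are none.
Then $\E[Y_nZ_n]\leq(y+o(1))\E Z_n$, and Fatou's lemma gives $\E\liminf Y_n\leq y$.
With positive probability, therefore, $\liminf Y_n\leq y$.
The corresponding indicators converge to $\mu$ and, for large $n$, have energy at most $Y_n$.
This completes the proof of Theorem~\ref{thm:A}. \qed

\appendix
\section{Proof of Proposition~\ref{prop:examples}}\label{app}

Write $\sigma_t[\eta]$ to show the dependence on the potential.
If $A$ is invertible then $A\Pi$ is a Poisson process of intensity $t/|\det A|$.
Changing variables in \eqref{eq:sigmat} gives
\begin{equation}\label{eq:affine}
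\sigma_{t/|\det A|}[\eta\circ A^{-1}](\nu)=|\det A|\,\sigma_t[\eta](A^T\nu).
\end{equation}

\paragraph*{Part 1.}
If $\eta\circ A=\eta$ then $|\det A|=1$, because $0<\int\eta<\infty$.
By \eqref{eq:affine} the null space of $\sigma_t$ is invariant under $A^T$, so its orthogonal complement is invariant under $A$.
Hence $\sigma_t$ is either a norm or zero.
Since $\sigma_{t_*}$ is not a norm, it is zero.

\paragraph*{Part 2.}
Suppose $\sigma_t\neq0$, and let $t'>t$ and $\nu\neq0$.
The matrices with $\pi(Az)<\pi(z)$ for all $z\neq0$ and $|\det A|>t/t'$ form a non-empty open set.
The matrices with $\sigma_t(A^T\nu)=0$ form a proper linear subspace.
Choose $A$ in the first set but not the second.
Then $\eta\circ A^{-1}\leq\eta$, so \eqref{eq:affine} and monotonicity give
\[ \sigma_{t'}[\eta](\nu)\geq\sigma_{t/|\det A|}[\eta\circ A^{-1}](\nu)>0. \]
Thus $\sigma_{t'}$ is a norm for every $t'>t$, that is, $t\geq t_*$.

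\paragraph*{Part 3.}
By \eqref{eq:affine} we may assume that $A$ is the identity, and then part 1 applies.
If $t<t_cR^{-d}$ there is no infinite component.
Every flow then vanishes, and $\sigma_t=0$ by Lemma~\ref{lem:flow}.

Let $t>t_cR^{-d}$.
Choose $t'<t$ and $R'<R$ with $t'(R')^d>t_c$, and let $\eta_0=\varphi(R')>0$.
A \emph{crossing} is a path of Poisson points in $[0,L]^d$, with steps of length at most $R'$, from $\{x_1\leq C_1\}$ to $\{x_1\geq L-C_1\}$.
By Penrose and Pisztora~\cite[Theorem 1]{PP}, there are $C_1,c_1>0$ such that at intensity $t'$ a crossing exists with probability at least $1-\exp(-c_1L^{d-1})$ for all large $L$.

We obtain intensity $t'$ from intensity $t$ by deleting each point independently with probability $1-t'/t$.
So at intensity $t$, the probability that some set of at most $k$ points meets every crossing is at most $(1-t'/t)^{-k}\exp(-c_1L^{d-1})$.
This tends to zero for $k=\lfloor c_2L^{d-1}\rfloor$ if $c_2>0$ is small.

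Let $\chi$ be any corrector, and put $f(x)=x_1+\chi_x$.
If $C_1+\|\chi\|_\infty<\tau<L-C_1-\|\chi\|_\infty$, every crossing has a step $(x,y)$ with $f(x)\leq\tau<f(y)$.
With probability tending to one there are therefore more than $k$ such steps for every such $\tau$.
Integrating over $\tau$ and using \eqref{eq:mecke} gives
\[ L^d\cF_t\big((1,0,\dots,0),\chi\big)\geq(1-o(1))\,t^{-2}\eta_0c_2L^d. \]
Hence $\sigma_t(1,0,\dots,0)\geq t^{-2}\eta_0c_2>0$, and $t>t_*$ by part 1. \qed

\end{document}
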